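\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{case}{Case}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Dymacek's conjecture on Steinhaus graphs\\ of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steinhaus graph is a simple graph whose adjacency matrix obeys, above the diagonal, the rule of the Pascal triangle modulo $2$. Dymacek conjectured in 1979 that $K_2$ is the only regular Steinhaus graph of odd degree, and this was known up to $1500$ vertices. The conjecture is proved here. More precisely, a Steinhaus graph whose vertex degrees are all congruent to the same odd number modulo $4$ is shown to be a star. The method is to cut the triangle of the graph into interlaced subtriangles whose steps are powers of two. The companion conjecture on even degrees, which remains open in general, is established for generating sequences whose period is at most the square root of their length.
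\end{abstract}

\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule}
\tableofcontents
\end{minipage}}

\section{Introduction}

We write $\N$ for the set of non-negative integers and $\F$ for the field with two elements. All graphs are simple and have $n\ge2$ vertices, numbered $0,1,\ldots,n-1$. For a tuple $A$, the concatenation of $\lambda$ copies of $A$ is written $A^\lambda$.

\begin{defn}[Steinhaus graphs]
Let $s=(s_0,\ldots,s_{n-2})$ be a sequence of elements of $\F$. The {\em Steinhaus graph} $G(s)$ with {\em generating sequence} $s$ is the graph on $n$ vertices whose adjacency matrix $(a_{u,v})$ satisfies $a_{0,v}=s_{v-1}$, for $1\le v\le n-1$, and
\begin{equation}\label{eqG}
a_{u,v}=a_{u-1,v-1}+a_{u-1,v}\quad\text{in }\F,
\end{equation}
for $1\le u<v\le n-1$.
\end{defn}

\begin{figure}[htbp]
$$
\begin{pmatrix}
0&1&1&0&1&1&0\\
1&0&0&1&1&0&1\\
1&0&0&1&0&1&1\\
0&1&1&0&1&1&0\\
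1&1&0&1&0&0&1\\
1&0&1&1&0&0&1\\
0&1&1&0&1&1&0
\end{pmatrix}
$$
\caption{The adjacency matrix of $G(110110)$}\label{fig1}
\end{figure}

Figure~\ref{fig1} shows a Steinhaus graph that is regular of degree $4$. The entries above the diagonal form a triangle of the kind considered by Steinhaus \cite{St}, and the graphs themselves go back to Molluzzo \cite{Mo}. Every finite graph is an induced subgraph of a Steinhaus graph \cite{De,C26}. Regular Steinhaus graphs, however, seem to be very rare, and in 1979 Dymacek \cite{Dy} proposed a complete list. We state his two conjectures as in \cite{C09}.

\begin{conj}[Even degree]\label{conjE}
A regular Steinhaus graph of even degree either has no edge or is $G((110)^m)$, for some $m\ge1$.
\end{conj}

\begin{conj}[Odd degree]\label{conjO}
Every regular Steinhaus graph of odd degree is equal to $K_2$.
\end{conj}

Both were checked for $n\le25$ by Bailey and Dymacek \cite{BD} and for $n\le117$ by Augier and Eliahou \cite{AE}. The closest earlier work is that of Chappelon \cite{C09}. Refining a result of \cite{BD}, he showed that deleting the first and last vertices of a counterexample to Conjecture~\ref{conjO} leaves a regular graph that is {\em multi-symmetric}, in the sense of Definition~\ref{defsym} below. He then studied the multi-symmetric graphs that are {\em regular modulo $4$}, meaning that all their vertex degrees are congruent modulo $4$. He proved that they depend on at most $\lceil n/24\rceil$ binary parameters for even $n$, and at most $\lceil n/30\rceil$ for odd $n$. A computer search over these parameters gave Conjecture~\ref{conjO} for $n\le1500$, which is, to our knowledge, the best result to date.

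We prove Conjecture~\ref{conjO} for all $n$, without any computer search, in the following stronger form.

\begin{thm}\label{thmodd}
The Steinhaus graphs whose vertex degrees are all congruent to the same odd number modulo $4$ are exactly the stars $G(0\cdots01)$ and $G(1\cdots1)$ on $n\equiv2\pmod4$ vertices. In particular, a regular Steinhaus graph of odd degree is $K_2$.
\end{thm}

The main step extends the computational result of \cite{C09} to every size.

\begin{thm}\label{thmms}
A multi-symmetric Steinhaus graph on $n\ge3$ vertices that is regular modulo $4$ has no edge.
\end{thm}

The method resembles that of Chappelon's recent solution of the weak Molluzzo problem on balanced triangles \cite{C25}. There, a triangle lying in a periodic orbit is split into interlaced subtriangles, according to the residues of the positions modulo $3\cdot2^u$. The pieces are simple enough for their multiplicities to be controlled, and an induction on $u$ concludes. We use a similar splitting, with step $2^u$, to prove that something does not exist. Our pieces are again Steinhaus triangles, where those of \cite{C25} are arithmetic triangles. Regularity modulo $4$ forces one of them to contain several arithmetic progressions of positions filled with zeroes. A second splitting, whose step is adapted to the largest block of zeroes, then shows that this piece vanishes.

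We do not settle Conjecture~\ref{conjE}. The balanced triangles of \cite{C25} are generated by powers $A^\lambda$ of a tuple, and one may ask whether the same construction gives a counterexample to it. Our last result shows that it does not, once $\lambda$ is at least the length of $A$.

\begin{thm}\label{thmper}
Let $G(s)$ be a regular Steinhaus graph of even degree on $n$ vertices. If $s$ has a period $p\le\sqrt{n-1}$, then $s=0\cdots0$ or $s=(110)^m$, for some $m\ge1$.
\end{thm}

The plan is the following. Section~2 sets up the language of triangles, and Section~3 describes their interlaced subtriangles. In Section~4, regularity modulo $4$ is translated into a linear system. Section~5 contains the central argument, a vanishing theorem for triangles with prescribed zeroes. Theorem~\ref{thmms} is derived from it in Section~6 and Theorem~\ref{thmodd} in Section~7. Even degrees and Theorem~\ref{thmper} are the subject of Section~8.

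\section{Preliminaries}

We use three coordinates, so that the three sides of a triangle play the same role.

\begin{defn}[Triangles]
A {\em triangle} of {\em order} $N\ge0$ is a family of elements $T(i,j,k)$ of $\F$, indexed by the $(i,j,k)\in\N^3$ with $i+j+k=N$, that satisfies the {\em local rule}
\begin{equation}\label{eqLR}
T(i+1,j,k)+T(i,j+1,k)+T(i,j,k+1)=0,
\end{equation}
for all $(i,j,k)\in\N^3$ with $i+j+k=N-1$. Its {\em row $i$} is the sequence $(T(i,N-i-k,k))_{0\le k\le N-i}$. Row $0$ is the {\em top row}. It can be chosen freely, and it determines $T$.
\end{defn}

The {\em triangle of} a Steinhaus graph on $n$ vertices has order $N=n-2$ and is given by
$$
T(i,j,k)=a_{i,\,n-1-j}.
$$
With this indexing, \eqref{eqG} becomes \eqref{eqLR}, and the top row is the generating sequence.

As is customary for additive cellular automata (see \cite{MOW}), we encode the local rule by polynomials.

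\begin{nota}[Triangles as linear forms]
Let
$$
R=\F[x,y,z]/(x+y+z),
$$
and let $R_N$ be its homogeneous part of degree $N$. The ring $R$ is a polynomial ring in any two of $x,y,z$. A triangle of order $N$ is the same thing as a linear form on $R_N$, through
$$
T(x^iy^jz^k)=T(i,j,k).
$$
The permutations of $x,y,z$ act on $R$, and the transpositions are written $\sigma_{xy}$, $\sigma_{yz}$ and $\sigma_{xz}$. The element
$$
e=xy+yz+zx=x^2+yz=y^2+yz+z^2
$$
is fixed by all of them.
\end{nota}

\begin{defn}[Symmetries]\label{defsym}
A triangle $T$ is {\em dihedrally symmetric} if $T(i,j,k)$ is invariant under all permutations of $i,j,k$. A Steinhaus graph is {\em doubly symmetric} if its triangle satisfies $T(i,j,k)=T(j,i,k)$, that is, if $u\mapsto n-1-u$ is an automorphism. It is {\em multi-symmetric} if its triangle is dihedrally symmetric.
\end{defn}

A triangle whose top row is a palindrome satisfies $T(i,j,k)=T(i,k,j)$. Hence a doubly symmetric graph with a palindromic generating sequence is multi-symmetric. Symmetric triangles are studied in \cite{Ba,C19}.

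The only external result that we need is the following one. A short proof is given in \cite[Section~2]{C09}.

\begin{thm}[Dymacek]\label{thmDy}
A Steinhaus graph whose vertex degrees are all even is doubly symmetric.
\end{thm}

\begin{nota}[Weights]
The number of ones in row $i$ of a triangle of order $N$ is written $w(i)$, and $w(N+1)=0$.
\end{nota}

The neighbours $v>u$ of a vertex $u$ correspond to the ones of row $u$. The neighbours $v<u$ correspond to the ones with $j=N+1-u$. In a doubly symmetric graph, we therefore have
\begin{equation}\label{eqdeg}
\deg(u)=w(u)+w(N+1-u),
\end{equation}
for all $0\le u\le N+1$.

\begin{prop}\label{propaxis}
Let $D$ be a dihedrally symmetric triangle of order $N$.
\begin{enumerate}[i)]
\item If $i\ge1$ and $i+2j=N$, then $D(i,j,j)=0$.
\item If $N$ is even and $D(0,N/2,N/2)=0$, then $D(F)=0$ for every $F\in R_N$ that is fixed by a transposition.
\end{enumerate}
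\end{prop}

\begin{proof}
For i), the local rule gives $D(i,j,j)=D(i-1,j+1,j)+D(i-1,j,j+1)$, and the last two entries are equal. For ii), we may assume by symmetry that $F$ is fixed by $\sigma_{yz}$. Expanding $F$ in the basis $(y^jz^k)_{j+k=N}$, we see that it is a linear combination of $y^{N/2}z^{N/2}$ and of elements $y^jz^k+y^kz^j$. The form $D$ vanishes on each of these.
\end{proof}

\section{Interlaced subtriangles}

This section gives the binary counterpart of the decomposition of \cite[Section~10]{C25}.

\begin{defn}[Interlaced subtriangles]
Let $T$ be a triangle of order $N$ and let $q$ be a power of two. Let $(a,b,c)\in\N^3$ be such that $N=a+b+c+qM$, with $M\in\N$. The family
$$
\bigl(T(a+qi,\,b+qj,\,c+qk)\bigr)_{i+j+k=M}
$$
is the {\em interlaced subtriangle} of $T$ with {\em step} $q$ and {\em offset} $(a,b,c)$.
\end{defn}

Those with $a,b,c<q$ partition the entries of $T$ into at most $q^2$ pieces. That each piece obeys the local rule is the familiar self-similarity of the Pascal triangle modulo $2$.

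\begin{prop}\label{propint}
An interlaced subtriangle is a triangle, namely the linear form $F\mapsto T(x^ay^bz^cF^q)$ on $R_M$. In particular,
\begin{equation}\label{eqq}
T(i+q,j,k)+T(i,j+q,k)+T(i,j,k+q)=0,
\end{equation}
for all $(i,j,k)\in\N^3$ with $i+j+k=N-q$.
\end{prop}

\begin{proof}
Since $q$ is a power of two, the map $F\mapsto F^q$ is $\F$-linear on $R$. In particular, we have $x^q+y^q+z^q=0$.
\end{proof}

An example is shown in Figure~\ref{fig2}. Triangles of two different orders, one about twice the other, are also related in \cite{C19}, where the Steinhaus graphs with even degrees are parametrized by dihedrally symmetric triangles.

\begin{figure}[htbp]
$$
\begin{array}{c}
0\quad0\quad0\quad1\quad0\quad1\quad0\quad0\quad0\\
0\quad\underline0\quad1\quad\underline1\quad1\quad\underline1\quad0\quad\underline0\\
0\quad1\quad0\quad0\quad0\quad1\quad0\\
1\quad\underline1\quad0\quad\underline0\quad1\quad\underline1\\
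0\quad1\quad0\quad1\quad0\\
1\quad\underline1\quad1\quad\underline1\\
0\quad0\quad0\\
0\quad\underline0\\
0
\end{array}
\qquad\qquad
\begin{array}{c}
0\quad1\quad1\quad0\\
1\quad0\quad1\\
1\quad1\\
0
\end{array}
$$
\caption{A dihedrally symmetric triangle of order $8$, and its interlaced subtriangle with step $2$ and offset $(1,0,1)$}\label{fig2}
\end{figure}

\section{Vertex degrees modulo 4}

In a multi-symmetric graph, the degrees modulo $4$ are linear functions of the entries. This was observed in \cite[Section~4]{C09}. We put the resulting equations in a form that does not depend on the parity of $n$.

\begin{nota}[Middle entries]
Let $D$ be a dihedrally symmetric triangle of order $N\ge1$. For $0\le g\le N-1$ and $h=N-1-g$, we set
$$
c_g=D\left(g,\left\lceil\tfrac{N-g}{2}\right\rceil,\left\lfloor\tfrac{N-g}{2}\right\rfloor\right)
\quad\text{and}\quad
\delta_g=D(g,h,1)+c_g+c_h.
$$
\end{nota}

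By Proposition~\ref{propaxis}, we have
\begin{equation}\label{eqc}
c_g=0,\quad\text{whenever } g\ge1\text{ and } g\equiv N\pmod2.
\end{equation}
Moreover, since $c_{N-1}=D(N-1,1,0)=D(0,N-1,1)$, we have
\begin{equation}\label{eqd0}
\delta_0=c_0.
\end{equation}

\begin{prop}\label{propdeg}
Let $G$ be a multi-symmetric Steinhaus graph whose triangle $D$ has order $N\ge1$. Then
$$
\deg(g+1)\equiv2\delta_g\pmod4,
$$
for all $0\le g\le N-1$.
\end{prop}

\begin{proof}
Let $h=N-1-g$ and $l=\lfloor(h+1)/2\rfloor$. Row $g+1$ is a palindrome of length $h+1$. If it has a central entry, this entry is zero by Proposition~\ref{propaxis}. Hence $w(g+1)$ is twice the number of ones among its first $l$ entries. By the local rule, their sum in $\F$ telescopes:
$$
\sum_{k=0}^{l-1}D(g+1,h-k,k)=D(g,h+1,0)+D(g,h+1-l,l)=D(g,h+1,0)+c_g.
$$
The same holds with $g$ and $h$ exchanged. By \eqref{eqdeg}, the degree of $g+1$ is $w(g+1)+w(h+1)$. It is thus even, and its half is congruent modulo $2$ to
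$$
D(g,h+1,0)+D(h,g+1,0)+c_g+c_h.
$$
Finally, $D(h,g+1,0)=D(g+1,h,0)$, so the first two terms add up to $D(g,h,1)$.
\end{proof}

For the triangle of Figure~\ref{fig2}, the vertices $1,2,3,4$ have degrees $4,2,4,6$, and $(\delta_0,\delta_1,\delta_2,\delta_3)=(0,1,0,1)$.

\begin{defn}[Flat triangles]
A triangle of order $N\ge1$ is {\em flat} if it is dihedrally symmetric and $\delta_g=0$, for all $0\le g\le N-1$.
\end{defn}

\begin{cor}\label{corflat}
If a multi-symmetric Steinhaus graph on $n\ge3$ vertices is regular modulo $4$, then its triangle is flat.
\end{cor}

\begin{proof}
By Proposition~\ref{propdeg}, all the degrees are even and all the $\delta_g$ are equal. It is enough to find one $\delta_g$ that vanishes.

If $N$ is even, the top row is a palindrome with central entry $c_0$, and it contains $\deg(0)$ ones. Hence $c_0=0$, and $\delta_0=0$ by \eqref{eqd0}. If $N\ge3$ is odd, then $\delta_1=D(1,N-2,1)+c_1+c_{N-2}$, and these three terms vanish by Proposition~\ref{propaxis} and \eqref{eqc}. If $N=1$, the three entries of $D$ are equal and have sum zero, so $D=0$.
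\end{proof}

\section{Triangles with prescribed zeroes}

The aim of this section is the following vanishing theorem.

\begin{thm}\label{thmzero}
Let $\Lambda$ be a triangle of order $M\ge0$ with the following properties.
\begin{enumerate}[(Z1)]
\item $\Lambda(i,j,k)=0$, whenever $i=k$.
\item $\Lambda(i,j,k)=0$, whenever $2i+2-j\in\{1,2,4,8,\ldots\}$.
\item $\Lambda(a,b+1,c)+\Lambda(c,a+1,b)+\Lambda(b,c+1,a)=0$, for all $(a,b,c)\in\N^3$ with $a+b+c=M-1$.
\end{enumerate}
Then $\Lambda=0$.
\end{thm}

The lines of zeroes $i=k$ and $j=2i$ cross at the point $(M/4,M/2,M/4)$. We consider a maximal block of zeroes around this point, and we first describe its border.

\begin{lem}\label{lemborder}
Let $\Theta$ be a non-zero triangle of order $m$. Assume that $\Theta(i,j,k)=0$ whenever $i\ge1$, $j\ge2$ and $k\ge1$, and that $\Theta(0,j,m-j)=0$ for every $j\in\{0,1,m\}$ with $j\le m$. Then $m\ge3$, and $\Theta$ is equal to $1$ on the three segments
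$$
S_1=\{i=0,\ j\ge2,\ k\ge1\},\quad
S_2=\{i\ge1,\ j=1,\ k\ge1\},\quad
S_3=\{i\ge1,\ j\ge2,\ k=0\}.
$$
\end{lem}

\begin{proof}
The top row of $\Theta$ is not zero, and its ones lie in $S_1$. Hence $m\ge3$, and the three segments are non-empty. By the local rule, two consecutive entries of a segment add up to an entry with $i\ge1$, $j\ge2$ and $k\ge1$, which is zero. So $\Theta$ takes a constant value $\alpha_r$ on $S_r$, and $\alpha_1=1$. The local rule also gives
$$
0=\Theta(0,1,m-1)=\Theta(0,2,m-2)+\Theta(1,1,m-2)=\alpha_1+\alpha_2
$$
and
$$
0=\Theta(0,m,0)=\Theta(0,m-1,1)+\Theta(1,m-1,0)=\alpha_1+\alpha_3.
$$
Therefore $\alpha_2=\alpha_3=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmzero}]
Suppose that $\Lambda\ne0$. For $0\le t\le M/4$, let $\Theta_t$ be the triangle of order $M-4t$ defined by
$$
\Theta_t(i,j,k)=\Lambda(i+t,\,j+2t,\,k+t).
$$
Choose the largest $t$ such that $\Theta_t\ne0$, and set $\Theta=\Theta_t$ and $m=M-4t$.

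The entries of $\Theta$ with $i\ge1$, $j\ge2$ and $k\ge1$, if there are any, are those of $\Theta_{t+1}$. Thus
\begin{equation}\label{eqblock}
\Theta(i,j,k)=0,\quad\text{whenever } i\ge1,\ j\ge2\text{ and } k\ge1.
\end{equation}
The entry $\Theta(0,j,m-j)$ vanishes for $j\in\{0,1\}$ by (Z2), and for $j=m$ by (Z1). By Lemma~\ref{lemborder}, we have $m\ge3$, and $\Theta$ is equal to $1$ on $S_1$, $S_2$ and $S_3$. Write
$$
m-2=q\,l,
$$
where $q$ is a power of two and $l$ is odd. There are two cases, depending on the size of $q$.

\begin{case}
Suppose that $q\le2t+2$. We work in the interlaced subtriangle of $\Lambda$ with step $q$ and offset $(t,2t+2-q,t)$, whose order is $l+1$. One of its sides consists of the entries
$$
\xi_r=\Lambda\bigl(t+rq,\ 2t+2-q,\ t+(l+1-r)q\bigr),\qquad 0\le r\le l+1.
$$
By \eqref{eqq}, we have
$$
\xi_r+\xi_{r+1}=\Lambda\bigl(t+rq,\ 2t+2,\ t+(l-r)q\bigr)=\Theta\bigl(rq,\,2,\,(l-r)q\bigr),
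$$
for $0\le r\le l$. The last entry lies in $S_1$ for $r=0$, and it is zero for $1\le r\le l-1$ by \eqref{eqblock}. Hence
$$
\xi_0+\xi_1=1\quad\text{and}\quad \xi_1=\xi_2=\cdots=\xi_l.
$$
Since $l$ is odd, $\xi_{(l+1)/2}$ is one of $\xi_1,\ldots,\xi_l$, and it vanishes by (Z1). It follows that $\xi_0=1$. But $\xi_0$ is an entry of $\Lambda$ with $2i+2-j=q$, which contradicts (Z2).
\end{case}

\begin{case}
Suppose that $q>2t+2$. Then $m\ge q+2\ge2t+5$. We apply (Z3) to $(a,b,c)=(2t,2t+1,m-2)$, whose sum is $M-1$. In terms of $\Theta$, this reads
$$
\Theta(t,\,2,\,m-2-t)+\Theta(m-2-t,\,1,\,t+1)+\Theta(t+1,\,m-1-2t,\,t)=0.
$$
Here $m-2-t\ge1$ and $m-1-2t\ge2$. The second entry lies in $S_2$, so it is equal to $1$. If $t\ge1$, the other two vanish by \eqref{eqblock}. If $t=0$, they lie in $S_1$ and $S_3$, and both are equal to $1$. The left-hand side is therefore $1$, a contradiction.
\end{case}

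Both cases are impossible, so $\Lambda=0$.
\end{proof}

\section{Proof for the multi-symmetric graphs}

By Corollary~\ref{corflat}, Theorem~\ref{thmms} is a consequence of the following statement.

\begin{thm}\label{thmflat}
Every flat triangle is zero.
\end{thm}

We need one lemma for each parity of the order. In both, the triangle is split with step $2$.

\begin{lem}\label{lemeven}
Let $D$ be a flat triangle of order $N=2M+2$, with $M\ge0$. Then the interlaced subtriangle
$$
\Lambda(i,j,k)=D(2i+1,\,2j,\,2k+1)
$$
satisfies (Z1), (Z2) and (Z3). Moreover, if $\Lambda=0$, then $D=0$.
\end{lem}

\begin{proof}
By \eqref{eqd0}, we have $c_0=0$. So Proposition~\ref{propaxis} shows that $D$ vanishes on every element of $R_N$ fixed by a transposition. The monomial $x^{2i+1}y^{2j}z^{2i+1}$ is such an element, which gives (Z1).

By the symmetry of $D$, the three terms of (Z3) are equal to
$$
D(2a+1,2b+2,2c+1),\quad D(2a+2,2b+1,2c+1)\quad\text{and}\quad D(2a+1,2b+1,2c+2).
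$$
Their sum is zero by the local rule.

We turn to (Z2). Let $a+b=M$ and consider the equation $\delta_g=0$, with $g=2a+1$ and $h=2b$. We have $c_h=0$, by \eqref{eqc} or because $c_0=0$. We also have $c_g=D(2a+1,b,b+1)$. The equation thus reads
\begin{equation}\label{eqkey}
D\bigl(xz\cdot x^{2a}y^{2b}\bigr)=D\bigl(xz\cdot x^{2a}(yz)^b\bigr).
\end{equation}
Since $x^2+yz+e=0$, there is a ring homomorphism $\varphi:R\to R$ such that
$$
\varphi(x)=x^2,\qquad\varphi(y)=yz,\qquad\varphi(z)=e.
$$
Equation \eqref{eqkey} says that the linear forms $\Lambda$ and $F\mapsto D(xz\,\varphi(F))$ agree on the basis $(x^ay^b)_{a+b=M}$ of $R_M$. They are therefore equal, and
$$
\Lambda(i,j,k)=D\bigl(x^{2i+1}y^jz^{j+1}e^k\bigr),
$$
for all $(i,j,k)$. Suppose now that $q=2i+2-j$ belongs to $\{1,2,4,\ldots\}$, and let $P=(xyz)^je^k$, which is fixed by all the transpositions. Then
$$
\Lambda(i,j,k)=D\bigl(Px^{q-1}z\bigr)=D\bigl(P(x^{q-1}z+y^q)\bigr)+D\bigl(Py^q\bigr).
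$$
The element $y^q$ is fixed by $\sigma_{xz}$. The element $x^{q-1}z+y^q$ is fixed by $\sigma_{yz}$, because adding it to its image gives $x^q+y^q+z^q=0$. Both terms therefore vanish, and (Z2) holds.

Finally, suppose that $\Lambda=0$. By symmetry, $D$ vanishes on $xzF^2$, $xyF^2$ and $yzF^2$, for all $F\in R_M$. Since $y^2=xy+yz$ and $z^2=xz+yz$, it also vanishes on $y^2F^2$ and $z^2F^2$. Every monomial $y^jz^k$ of degree $N$ is of the form $yzF^2$, $y^2F^2$ or $z^2F^2$. Hence $D=0$.
\end{proof}

The first step of the next proof also appears in \cite[Section~5]{C09}.

\begin{lem}\label{lemodd}
Let $D$ be a non-zero flat triangle of order $N=2M+1$, with $M\ge1$. Then there is a non-zero flat triangle of order $M+1$.
\end{lem}

\begin{proof}
Let $g$ and $h$ be odd, with $g+h=N-1$. By \eqref{eqc}, the equation $\delta_g=0$ reduces to $D(g,h,1)=0$. These entries form one side of the interlaced subtriangle with step $2$ and offset $(1,1,1)$. By Proposition~\ref{propint}, this subtriangle is zero:
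\begin{equation}\label{eqooo}
D(i,j,k)=0,\quad\text{whenever } i,j,k\text{ are all odd}.
\end{equation}

For $i+j+k=M+1$, let $E(i,j,k)$ be the entry of $D$ at the position obtained by subtracting $1$ from a positive coordinate of $(2i,2j,2k)$. The choice of the coordinate does not matter. For instance, if $i,j\ge1$, then
$$
D(2i-1,2j,2k)+D(2i,2j-1,2k)=D(2i-1,2j-1,2k+1)=0,
$$
by \eqref{eqooo}. For $i+j+k=M$, the sum $E(i+1,j,k)+E(i,j+1,k)+E(i,j,k+1)$ is equal to
$$
D(2i+1,2j,2k)+D(2i,2j+1,2k)+D(2i,2j,2k+1)=0.
$$
So $E$ is a triangle of order $M+1$, and it inherits the dihedral symmetry of $D$. A position of $D$ has either one or three odd coordinates. By \eqref{eqooo}, every non-zero entry of $D$ is thus an entry of $E$, and $E\ne0$.

It remains to see that $E$ is flat. Let $g+h=M$. We have $E(g,h,1)=D(2g,2h,1)$. Doubling the position of $c_g(E)$ gives $(2g,h+2,h)$ if $h$ is even, and $(2g,h+1,h+1)$ if $h$ is odd. In both cases,
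$$
c_g(E)=D(2g,h+1,h)=c_{2g}(D).
$$
In the same way, $c_h(E)=c_{2h}(D)$. Hence $\delta_g(E)=\delta_{2g}(D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmflat}]
Suppose that there is a non-zero flat triangle, and take one of least order $N$. By Lemma~\ref{lemeven} and Theorem~\ref{thmzero}, $N$ is odd. A dihedrally symmetric triangle of order $1$ is zero, so $N=2M+1$ with $M\ge1$. Lemma~\ref{lemodd} then gives a non-zero flat triangle of order $M+1<N$, a contradiction.
\end{proof}

\section{The odd case}

We now deduce Theorem~\ref{thmodd}. For regular graphs, the reduction below is due to Bailey and Dymacek \cite{BD} and to Chappelon \cite[Section~3]{C09}. We give the proof because we only assume regularity modulo $4$.

\begin{prop}\label{propred}
Let $G$ be a Steinhaus graph on $n\ge4$ vertices whose degrees are all congruent modulo $4$ to the same odd number. Let $H$ be the subgraph induced on $\{1,\ldots,n-2\}$. Then every vertex of $H$ is adjacent in $G$ to exactly one of $0$ and $n-1$, and $H$ is a multi-symmetric Steinhaus graph.
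\end{prop}

\begin{proof}
All the degrees are odd, so $n$ is even. Let $G'$, with matrix $(a'_{u,v})$, be the Steinhaus graph obtained by changing the last term of the generating sequence. By \eqref{eqG}, the graph $G'$ differs from $G$ exactly on the pairs $\{u,n-1\}$, with $0\le u\le n-2$. Since $n-1$ is odd, all the degrees of $G'$ are even. By Theorem~\ref{thmDy}, the graph $G'$ is doubly symmetric.

Let $1\le u\le n-2$ and $u^*=n-1-u$. In the integers, we have
$$
\deg_G(u)=\deg_{G'}(u)+1-2a'_{u,n-1},
$$
and the same formula holds for $u^*$. Since $\deg_{G'}(u)=\deg_{G'}(u^*)$ and $\deg_G(u)\equiv\deg_G(u^*)\pmod4$, we obtain $a'_{u,n-1}=a'_{u^*,n-1}$. By the double symmetry of $G'$, we also have $a_{0,u}=a'_{0,u}=a'_{u^*,n-1}$. Therefore
$$
a_{0,u}=a'_{u,n-1}\ne a_{u,n-1}\quad\text{and}\quad a_{0,u}=a_{0,u^*}.
$$
The first relation is the first assertion. The second says that $(a_{0,u})_{1\le u\le n-2}$ is a palindrome. By \eqref{eqG}, the graph $H$ is the Steinhaus graph generated by $(a_{0,v-1}+a_{0,v})_{2\le v\le n-2}$, which is then a palindrome too. Moreover, $H$ is doubly symmetric, because it is also the subgraph of $G'$ induced on $\{1,\ldots,n-2\}$. Hence $H$ is multi-symmetric.
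\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmodd}]
The graphs $G(0\cdots01)$ and $G(1\cdots1)$ are the stars with centres $n-1$ and $0$. Their degrees are $1$ and $n-1$, so they are regular modulo $4$ exactly when $n\equiv2\pmod4$.

Conversely, let $G$ be a Steinhaus graph whose degrees are all congruent to the odd number $d$ modulo $4$. Then $n$ is even. If $n=2$, we have $G=K_2=G(1)$. Suppose that $n\ge4$, and let $H$ be as in Proposition~\ref{propred}. All the degrees of $H$ are congruent to $d-1$ modulo $4$. If $n\ge6$, then $H$ has no edge by Theorem~\ref{thmms}. If $n=4$, then $H$ has two vertices of even degree, and again it has no edge.

By \eqref{eqG}, it follows that $a_{0,1}=\cdots=a_{0,n-2}$. So one of the vertices $0$ and $n-1$ is adjacent to all the vertices of $H$, and the other is adjacent to none of them. The latter has odd degree, which forces $a_{0,n-1}=1$. Thus $G$ is $G(0\cdots01)$ or $G(1\cdots1)$. Such a star is regular only when $n=2$.
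\end{proof}

\section{The even case}

Theorems~\ref{thmDy} and \ref{thmms} give at once a first class of sequences for which Conjecture~\ref{conjE} holds.

\begin{cor}
Let $s$ be a palindrome. If all the degrees of $G(s)$ are congruent modulo $4$ to the same even number, then $s=0\cdots0$.
\end{cor}

The rest of this section proves Theorem~\ref{thmper}. As in \cite[Section~4]{C25}, we view the triangle as a finite part of a periodic orbit.

\begin{defn}[Periodic orbits]
A {\em $p$-periodic orbit} of order $N$ is a family $O(i,j,k)$, indexed by all the $(i,j,k)\in\Z^3$ with $i+j+k=N$, that satisfies the local rule and depends only on $(i,j,k)$ modulo $p$. Its rows are the sequences $r_i=(r_{i,k})_{k\in\Z}$, where $r_{i,k}=O(i,N-i-k,k)$. The number of ones in a period of $r_i$ is written $\rho_i$.
\end{defn}

Such an orbit is determined by $p$ consecutive entries of one row. Reading the entries as integers, the local rule gives
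\begin{equation}\label{eqrho}
\rho_{i+1}=2\rho_i-2\sum_{k=0}^{p-1}r_{i,k}\,r_{i,k+1}.
\end{equation}
In particular, every $\rho_i$ is even.

\begin{nota}[Minimal forms]
We regard an orbit $O$ as a linear form on the Laurent polynomials in $x,y,z$ that are homogeneous of degree $N$. For a homogeneous $P\in R$, let $O_P$ be the orbit $F\mapsto O(PF)$. Write $P$ as a polynomial $P(y,z)$ in $y$ and $z$. Row $0$ of $O_P$ is obtained by applying $P(1,t)$ to $r_0$, where $t$ acts as the shift. Hence
$$
O_P=0\quad\Longleftrightarrow\quad \mu_O\text{ divides }P,
$$
where $\mu_O(y,z)$ is the homogenization of the minimal polynomial of $r_0$. We call $\mu_O$ the {\em minimal form} of $O$.
\end{nota}

The form $\mu_O$ divides $y^p+z^p$. By the equivalence above, translating an orbit does not change its minimal form, and composing it with a transposition $\sigma$ replaces $\mu_O$ with $\sigma\mu_O$. Similarly, the minimal form of a sum of two orbits divides the least common multiple of theirs.

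In the next three lemmas, $G(s)$ is a regular Steinhaus graph of even degree $d$ on $n=N+2$ vertices, $T$ is its triangle, and $s$ has a period $p$ with $2\le p\le\sqrt{n-1}$. Note that $N\ge2p-1$, and that $T(i,j,k)=T(j,i,k)$ by Theorem~\ref{thmDy}.

\begin{lem}\label{lemorb}
The triangle $T$ is the restriction of a $p$-periodic orbit $O$. Its minimal form $\mu$ satisfies
$$
\sigma_{xy}\mu=\mu\quad\text{and}\quad \mu\mid\lcm(\sigma_{yz}\mu,\ \sigma_{xz}\mu).
$$
\end{lem}

\begin{proof}
Let $r_0$ be the $p$-periodic extension of $s$ to $\Z$, and define $r_{i+1,k}=r_{i,k}+r_{i,k+1}$, for $i\ge0$. These rows are $p$-periodic and they extend the rows of $T$. For $0\le k\le p-1$, we have $j=N-p-k\ge0$ and
$$
r_{p,k}=T(p,j,k)=T(j,p,k)=T(j,0,k+p)=T(0,j,k+p)=r_{0,k},
$$
where the third and last equalities come from the periodicity of the rows. So $r_p=r_0$, and the rows extend to a $p$-periodic orbit $O$. The orbits $O$ and $O\circ\sigma_{xy}$ agree on the top row of $T$, which has at least $p$ entries. They are thus equal, and $\sigma_{xy}\mu=\mu$.

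Now let $g+h=N-1$ and $F=x^gy^h$. Since $x=y+z$, the entries of $T$ with $i=g+1$ add up to $T(x^g(y^{h+1}+z^{h+1}))$. Since $y=x+z$, those with $j=h+1$ add up to $T(y^h(x^{g+1}+z^{g+1}))$. The degree of the vertex $g+1$ is even, so the sum of these two elements is zero. This can be written
$$
T\bigl(z\,(F+\sigma_{yz}F+\sigma_{xz}F)\bigr)=0.
$$
These monomials $F$ span $R_{N-1}$, and $N\ge p$. It follows that
$$
O_z=O_z\circ\sigma_{yz}+O_z\circ\sigma_{xz}.
$$
As $O_z$ is a translate of $O$, the divisibility follows.
\end{proof}

\begin{lem}\label{lemrho}
All the weights $\rho_i$ of $O$ are equal.
\end{lem}

\begin{proof}
For $0\le i\le N+1-p$, we have $w(i)-w(i+p)=\rho_i$. Let $0\le u\le p-1$. By \eqref{eqdeg},
$$
0=\deg(u)-\deg(u+p)=\rho_u-\rho_{N+1-u}.
$$
If $l\le p$ consecutive entries of $r_i$ contain $b$ ones, then
$$
b-\frac{l\rho_i}{p}=\frac{b(p-l)}{p}-\frac{l(\rho_i-b)}{p},
$$
and the last two fractions both lie between $0$ and $l(p-l)/p\le p/4$. Hence $w(i)$ differs from $(N+1-i)\rho_i/p$ by at most $p/4$. Using \eqref{eqdeg} again, we obtain
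$$
\left|d-\frac{(n-1)\rho_u}{p}\right|\le\frac p2.
$$
Any two weights thus differ by at most $p^2/(n-1)\le1$. Being even, they are equal.
\end{proof}

\begin{lem}\label{lemnorm}
The product $\mu\cdot\sigma_{yz}\mu$ divides $e\,(y^p+z^p)$.
\end{lem}

\begin{proof}
We work in $\mathcal A=\F[t]/(t^p+1)$. Let
$$
S=\sum_{k=0}^{p-1}r_{0,k}\,t^{-k}\quad\text{and}\quad \overline S=\sum_{k=0}^{p-1}r_{0,k}\,t^{k}.
$$
Row $i\ge0$ is represented in the same way by $(1+t)^iS$. Thus, in
$$
\Gamma_i=(t+t^{-1})^iS\overline S=(1+t)^iS\cdot(1+t^{-1})^i\overline S,
$$
the coefficients of $1$ and $t$ are $\rho_i$ and $\sum_{k=0}^{p-1}r_{i,k}r_{i,k+1}$ modulo $2$. By Lemma~\ref{lemrho} and \eqref{eqrho}, they do not depend on $i$.

Set $\Gamma=\Gamma_0+\Gamma_1=(1+t+t^{-1})S\overline S$. Since $(t+t^{-1})^i\Gamma=\Gamma_i+\Gamma_{i+1}$, the constant coefficient of $Q\Gamma$ vanishes for $Q=(t+t^{-1})^i$ and for $Q=t^{-1}(t+t^{-1})^i$, for all $i\ge0$. The span of these elements $Q$ contains $1$. It is stable under multiplication by $t^{-1}$, because $t^{-2}=1+t^{-1}(t+t^{-1})$. So it is all of $\mathcal A$, and $\Gamma=0$.

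The annihilators of $S$ and $\overline S$ are generated by $f=\mu(1,t)$ and $f^*=\mu(t,1)$. Hence $S$ and $\overline S$ generate the same ideals of $\mathcal A$ as $(t^p+1)/f$ and $(t^p+1)/f^*$, respectively. The relation $\Gamma=0$ then says that $t^p+1$ divides $(1+t+t^2)(t^p+1)^2/(ff^*)$. In other words, $ff^*$ divides $(1+t+t^2)(t^p+1)$, and it remains to homogenize.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmper}]
We may assume that $p$ is the least period of $s$. If $p=1$, then $s=0\cdots0$, since the star $G(1\cdots1)$ has a vertex of degree $1$. Suppose that $p\ge2$, and write $p=2^ap'$, with $p'$ odd.

By Lemma~\ref{lemorb}, we have $\sigma_{xy}\sigma_{yz}\mu=\sigma_{xy}\sigma_{yz}\sigma_{xy}\mu=\sigma_{xz}\mu$. Lemma~\ref{lemnorm} and its image under $\sigma_{xy}$ thus give
$$
\mu\cdot\sigma_{yz}\mu\ \mid\ e\,(y^{p'}+z^{p'})^{2^a}
\quad\text{and}\quad
\mu\cdot\sigma_{xz}\mu\ \mid\ e\,(x^{p'}+z^{p'})^{2^a}.
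$$
The form $e$ is irreducible, and the forms $y^{p'}+z^{p'}$ and $x^{p'}+z^{p'}$ are squarefree. Let $\pi$ be an irreducible factor of $\mu$, of multiplicity $\nu\ge1$. By Lemma~\ref{lemorb}, $\pi^\nu$ divides $\sigma_{yz}\mu$ or $\sigma_{xz}\mu$. Therefore
$$
2\nu\le2^a\ \text{ if }\pi\ne e,\qquad\text{and}\qquad 2\nu\le2^a+1\ \text{ if }\pi=e.
$$
If $a\ge1$, then $\nu\le2^{a-1}$ for every $\pi$. Since $\mu$ divides $y^p+z^p$, it then divides $y^{p/2}+z^{p/2}$, against the minimality of $p$. So $a=0$ and $\mu=e$.

Consequently, $s_{k+2}=s_{k+1}+s_k$ for all $k$, and $s$ is a segment of the periodic sequence $110110\cdots$. Moreover, $r_{i,k}=r_{0,k-i}$, for all $i$ and $k$. We also have
$$
s_N=T(0,0,N)=T(1,0,N-1)+T(0,1,N-1)=0.
$$
Hence $T(i,j,k)=0$ if and only if $k-i\equiv N\pmod3$, that is, if and only if $i\equiv j\pmod3$. In terms of the graph, two distinct vertices $u$ and $v$ are non-adjacent exactly when $u+v\equiv n-1\pmod3$.

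For $u\in\{0,1,2\}$, count the vertices $v\ne u$ that are not adjacent to $u$. Every vertex $v$ satisfies $u+v\equiv n-1\pmod 3$ for exactly one such $u$, and exactly one such $u$ satisfies $2u\equiv n-1\pmod 3$. The three counts thus add up to $n-1$. They are equal by regularity, so $n-1=3m$, for some $m\ge1$. Since $s$ has length $3m$ and ends with $0$, we conclude that $s=(110)^m$.
\end{proof}

\end{document}
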